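# A Short Proof of Dense Error Correction via $\ell^1$-Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper revisits a theorem of Wright and Ma: when the columns of $A$ form a tight Gaussian cluster, minimizing $\|x\|_1+\|e\|_1$ subject to $y=Ax+e$ recovers every sufficiently sparse signal, even if a fraction $\rho$ close to one of the observations is corrupted at random. We give a short proof that uses only the triangle, Cauchy–Schwarz, Jensen and Markov inequalities. It needs no dual certificate, singular value estimate, covering argument or union bound over supports. It has explicit constants and covers signals with arbitrary signs and linearly many nonzero entries. We also correct one quantifier in the 2008 statement. The admissible width of the cluster is printed there as independent of $\rho$, and we show that this is false. The critical width is asymptotic to $1/\big(2\sqrt{\log(1/(1-\rho))}\big)$ as $\rho\to1$, and the short proof attains it.

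## I. Introduction

Linear programming can remove gross errors from real-valued measurements. Early guarantees, such as that of Candès and Tao [4], require most of the measurements to be correct. Wright and Ma [1] found a model in which a small fraction of correct measurements is enough. Their proof takes eight lemmas and a detailed study of several structured Gaussian matrices. Our aim is to derive their result from a single estimate of an expectation.

### A. A Motivating Example

In the face recognition method of [3], the columns of $A\in\mathbb R^{m\times n}$ are training images with $m$ pixels each. A test image is modeled as $y=Ax_0+e_0$. The sparse vector $x_0$ selects a few images of one person, and $e_0$ records the damaged pixels. Both are estimated by solving

$$\min_{x,e}\ \|x\|_1+\|e\|_1\quad\text{subject to}\quad y=Ax+e. \tag{1}$$

Face images are strongly correlated, so the usual incoherence hypotheses fail. In experiments, however, (1) still works when more than half of the pixels are corrupted.

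### B. The Main Model and Result

The *cross-and-bouquet* model of [1] takes the columns of $A$ to be Gaussian perturbations, of length about $\nu$, of a common unit vector. Informally, the theorem says that

> *given any $\rho<1$, if $\nu$ is small enough and $m$ is large, then (1) recovers all sufficiently sparse signals, for almost every pattern of $\rho m$ errors.*

Our proof has three steps. Recovery follows from a lower bound on one random function $F$ (Lemma 1). In estimating $F$, each uncorrupted observation can be replaced by its mean plus a linear term with a random sign (Lemma 2). After this replacement, the randomness of $A$ enters through a single Gaussian vector, and Cauchy–Schwarz finishes the argument (Lemma 3).

### C. Relations to Previous Results

*a) The original theorem:* The proof in [1] builds a separating hyperplane by an iteration. Its analysis uses a restricted isometry property, singular value concentration, Wedin's perturbation theorem, block matrix inversions and martingale inequalities. The preprint [1] treats non-negative signals of sublinear support. The journal version [2] drops the sign restriction and allows a small linear support, so we do not claim these two extensions as new. We know of no proof for this model besides those of Wright and Ma. Our comments on quantifiers concern [1] only.

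*b) Other models of corruption:* Nguyen and Tran [5] treat rows sampled from an orthogonal matrix. Li [6] treats centered Gaussian and isotropic matrices with a small constant fraction of errors. Foygel and Mackey [7] treat general structured signals and errors under centered Gaussian measurements. Gao and Lafferty [8] allow $\rho\to1$ for tall matrices, with no penalty on $x$. Program (1) is also an $\ell^1$-penalized median regression, as studied in [9], [10]. Those analyses choose the penalty to dominate every coordinate of the score vector. That fails here, because the largest coordinate is of order $\nu\sqrt{\log n}$ and the penalty is $1$.

*c) Sources of the technique:* The ingredients are classical. Lemma 1 is the usual null space argument, which also begins the proof in [1]. Lemma 2 merges symmetrization and contraction [11, Lemma 6.3 and Theorem 4.12], and we prove it by the standard one-coordinate argument (see, e.g., [12]). Plan and Vershynin [13, Lemma 2.1] use those two tools to control $\ell^1$-norms of Gaussian images, which is the closest precedent for our method. Measuring how far a Gaussian vector lies outside a cube is familiar from Gaussian width calculations [7], [14], [15], and it appears in [1] as well. What we add is a way of combining these ideas so that the penalty, the mean and the errors are handled in one step, together with the converse in Section III.

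## II. Proof of the Main Result

Section II-A states the theorem. Section II-B reduces it to an inequality, Section II-C proves the replacement lemma, and Section II-D completes the proof. No result from the works above is assumed.

### A. Problem Statement

We write $M^*$ for the transpose of $M$, $M_{L,\bullet}$ for its rows indexed by $L$, and $\mathbf 1$ for the all-ones vector in $\mathbb R^n$. The model of [1] is

$$A=\mu\mathbf 1^*+Z,\qquad Z_{ij}\sim_{iid}\mathcal N(0,\nu^2/m),\qquad \|\mu\|_2=1,\qquad\|\mu\|_\infty\le C_\mu m^{-1/2}. \tag{2}$$

*Assumption 1 (Growth and Errors):* As $m\to\infty$, the constants $\nu>0$ and $C_\mu$ are fixed, $n/m\to\delta>0$, and $k_2/m\to\rho\in(0,1)$. The error support $J$ is a uniformly random subset of $\{1,\dots,m\}$ of size $k_2$. Given $J$, the vector $\sigma\in\mathbb R^m$ has independent uniform signs on $J$ and zeros elsewhere. The pair $(J,\sigma)$ is independent of $A$.

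Put $\bar\rho=1-\rho$. We say that $x_0$ is *recovered* if, for every $e_0$ with $\operatorname{sgn}(e_0)=\sigma$, the pair $(x_0,e_0)$ is the unique solution of (1) with $y=Ax_0+e_0$. For $\xi\sim\mathcal N(0,1)$ and $t\ge0$, define the continuous function

$$\psi(t)=\big(\mathbb E\,(t|\xi|-1)_+^2\big)^{1/2}.$$

**Theorem 1 (Dense Error Correction).** *Under (2) and Assumption 1, suppose that $\alpha>0$ satisfies*

$$2\sqrt\alpha+\sqrt\delta\;\psi\big(\nu\sqrt{4-3\rho}\big)<\sqrt{2/\pi}\;\nu\bar\rho. \tag{3}$$

*Then*

$$\lim_{m\to\infty}P_{A,J,\sigma}\big[\,\text{every }x_0\in\mathbb R^n\text{ with }\|x_0\|_0\le\alpha m\text{ is recovered}\,\big]=1 .$$

*In particular, this holds for every $\nu\le\nu_0:=\bar\rho/(4\sqrt\delta)$, with $\alpha=(\nu\bar\rho/6)^2$.*

Theorem 1 of [1] asserts this limit for non-negative signals with $\|x_0\|_0\le C_0m^{1-\eta_0}$, where $C_0,\eta_0>0$. All such signals are covered, since $C_0m^{1-\eta_0}\le\alpha m$ for large $m$.

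The statement in [1] writes the threshold as $\nu_0(\delta)$. Its proof, however, chooses $\nu$ after a constant that depends on $\rho$ and $C_\mu$ (see (59)–(60) there). Our threshold does not depend on $C_\mu$. Theorem 2 below shows that the dependence on $\rho$ cannot be removed, so the theorem of [1] must be read with $\nu_0=\nu_0(\delta,\rho)$.

### B. Problem Geometry

The feasible points of (1) are the pairs $(x_0+h,\ e_0-Ah)$ with $h\in\mathbb R^n$. The cost of moving in the direction $h$ is controlled by the positively homogeneous function

$$F(h)=\|h\|_1+\|A_{J^c,\bullet}h\|_1-\langle\sigma,Ah\rangle ,$$

which does not involve the signal.

**Lemma 1.** *If $F(h)>2\sqrt k\,\|h\|_2$ for all $h\ne0$, then every $x_0$ with $\|x_0\|_0\le k$ is recovered.*

*Proof:* Let $I$ be the support of $x_0$. Comparing coordinate by coordinate,

$$\begin{aligned}\|x_0+h\|_1&\ge\|x_0\|_1+\|h\|_1-2\|h_I\|_1,\\ \|e_0-Ah\|_1&\ge\|e_0\|_1+\|A_{J^c,\bullet}h\|_1-\langle\sigma,Ah\rangle .\end{aligned}$$

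Since $\|h_I\|_1\le\sqrt k\|h\|_2$, the objective increases by at least $F(h)-2\sqrt k\|h\|_2>0$. ∎

### C. Linearizing One Observation

The corrupted rows of $A$ enter $F$ linearly, while the clean rows enter through absolute values. The next lemma removes one absolute value, at the price of a factor of two.

**Lemma 2.** *Let $f$ be a continuous function on a nonempty compact set $B\subset\mathbb R^n$. Let $r$ be an integrable random vector and $\varepsilon$ an independent uniform sign. Then*

$$\mathbb E\max_{h\in B}\Big[f(h)+\mathbb E|\langle r,h\rangle|-|\langle r,h\rangle|\Big]\ \le\ \mathbb E\max_{h\in B}\Big[f(h)+2\varepsilon\langle r,h\rangle\Big].$$

*Proof:* Call the left side $L$, and let $r'$ be an independent copy of $r$. By Jensen's inequality,

$$L\le\mathbb E\max_h\big[f(h)+|\langle r',h\rangle|-|\langle r,h\rangle|\big].$$

The same bound holds with $r$ and $r'$ exchanged, and we write it with the variable $h'$. Adding the two bounds and using the triangle inequality gives

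$$\begin{aligned}2L&\le\mathbb E\max_{h,h'}\Big[f(h)+f(h')+|\langle r',h-h'\rangle|+|\langle r,h-h'\rangle|\Big]\\ &\le\mathbb E\max_{h,h'}\Big[f(h)+f(h')+2|\langle r,h-h'\rangle|\Big].\end{aligned}$$

The second step holds because the first bracket is the average of the second bracket and its copy with $r'$ in place of $r$. The last absolute value can be dropped, since $h$ and $h'$ can be swapped. The maximum then splits into

$$\max_h\big[f(h)+2\langle r,h\rangle\big]+\max_{h'}\big[f(h')-2\langle r,h'\rangle\big],$$

whose expectation is twice the right side of the lemma. ∎

### D. Putting it All Together

Let $\theta$ denote soft thresholding, $(\theta g)_j=\operatorname{sgn}(g_j)(|g_j|-1)_+$, so that $\|g-\theta g\|_\infty\le1$. If $g\in\mathbb R^n$ has iid $\mathcal N(0,\tau^2)$ entries, then $\|\theta g\|_2^2$ has mean $n\psi(\tau)^2$ and variance at most $n\,\mathbb Eg_1^4=3n\tau^4$. From $|\sqrt u-\sqrt v|\le|u-v|^{1/2}$ and Jensen's inequality,

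$$\mathbb E\,\big|\,\|\theta g\|_2-\sqrt n\,\psi(\tau)\big|\le\tau(3n)^{1/4}. \tag{4}$$

**Lemma 3 (A Fixed Error Pattern).** *Fix $(J,\sigma)$ with $\mu_{J^c}\neq0$, and set*

$$a=\sqrt{\tfrac2\pi}\,\frac{\nu(m-k_2)}{\sqrt m},\qquad b=\|\mu_{J^c}\|_1,\qquad\tau=\nu\sqrt{4-3k_2/m},\qquad d=\sqrt n\,\psi(\tau).$$

*If $2\sqrt k+d\le(1-\gamma)a$ for some $\gamma>0$, then the hypothesis of Lemma 1 fails with probability at most*

$$\frac1\gamma\left(\frac{|\langle\sigma,\mu\rangle|+2}{b}+\frac{\tau(3n)^{1/4}}{a}\right). \tag{5}$$

*Proof:* *a) The mean of the clean rows:* Let $N(h)=\mathbb E\|A_{J^c,\bullet}h\|_1$. The $i$th entry of $Ah$ has the form $c+X$, with $c=\mu_i\langle\mathbf 1,h\rangle$ and $X\sim\mathcal N(0,\nu^2\|h\|_2^2/m)$. By symmetry,

$$\mathbb E|c+X|=\tfrac12\mathbb E\big(|c+X|+|c-X|\big)\ge\max(|c|,\mathbb E|X|).$$

Summing over $i\notin J$ gives

$$N(h)\ge a\|h\|_2\qquad\text{and}\qquad N(h)\ge b\,|\langle\mathbf 1,h\rangle|. \tag{6}$$

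In particular, $N$ is a norm. Let $B$ be its closed unit ball, and define

$$W=\max_{h\in B}\big[(1-d/a)N(h)-F(h)\big].$$

Taking $h=0$ shows that $W\ge0$. Suppose that $F(h)\le2\sqrt k\|h\|_2$ for some $h\neq0$. Scaling to $N(h)=1$ and using (6), we get $W\ge1-d/a-2\sqrt k/a\ge\gamma$. By Markov's inequality, the failure probability is at most $\mathbb EW/\gamma$.

*b) Linearizing the clean rows:* In terms of the independent rows $r_1,\dots,r_m$ of $A$, the bracket defining $W$ is

$$\langle\sigma,Ah\rangle-\|h\|_1-\frac daN(h)+\sum_{i\notin J}\Big(\mathbb E|\langle r_i,h\rangle|-|\langle r_i,h\rangle|\Big).$$

A row $r_i$ with $i\notin J$ appears only in its own summand. Apply Lemma 2 to these rows one at a time, conditioning on the other rows and on the signs already introduced. This yields

$$\mathbb EW\le\mathbb E\max_{h\in B}\Big[\langle q,Ah\rangle-\|h\|_1-\frac daN(h)\Big], \tag{7}$$

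where $q_i=\sigma_i$ for $i\in J$ and $q_i=2\varepsilon_i$ for $i\notin J$. The $\varepsilon_i$ are independent uniform signs, independent of $A$.

*c) Bounding the linear problem:* Since $\|q\|_2^2=4m-3k_2$, the vector $g=Z^*q$ has iid $\mathcal N(0,\tau^2)$ entries. We have $\langle g-\theta g,h\rangle\le\|h\|_1$, so Cauchy–Schwarz and (6) give

$$\langle q,Ah\rangle-\|h\|_1\le\langle q,\mu\rangle\langle\mathbf 1,h\rangle+\langle\theta g,h\rangle\le\left(\frac{|\langle q,\mu\rangle|}{b}+\frac{\|\theta g\|_2}{a}\right)N(h).$$

As $0\le N\le1$ on $B$, it follows from (7) that

$$\mathbb EW\le\frac{\mathbb E|\langle q,\mu\rangle|}{b}+\frac{\mathbb E\,\big|\|\theta g\|_2-d\big|}{a}\le\frac{|\langle\sigma,\mu\rangle|+2}{b}+\frac{\tau(3n)^{1/4}}{a}. \tag{8}$$

The last step uses (4) and $\mathbb E\big(\sum_{i\notin J}\varepsilon_i\mu_i\big)^2\le1$. ∎

*Proof of Theorem 1:* Take $k=\alpha m$. Then $(2\sqrt k+d)/\sqrt m$ and $a/\sqrt m$ converge to the two sides of (3). Hence $2\sqrt k+d\le(1-\gamma)a$ for a fixed $\gamma>0$ and all large $m$. Also $\tau(3n)^{1/4}/a=O(m^{-1/4})$.

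It remains to average over $(J,\sigma)$. We have $\mathbb E\langle\sigma,\mu\rangle^2\le1$. For $b=\sum_i|\mu_i|\,1_{\{i\notin J\}}$, we have

$$\mathbb Eb=\Big(1-\frac{k_2}m\Big)\|\mu\|_1\ge\Big(1-\frac{k_2}m\Big)\frac{\sqrt m}{C_\mu},\qquad\operatorname{Var}b\le\sum_i\mu_i^2=1 .$$

The first bound uses $1=\|\mu\|_2^2\le\|\mu\|_1\|\mu\|_\infty$. The second holds because the indicators are negatively correlated. By Chebyshev's inequality, outside an event of probability $2m^{-1/2}$,

$$|\langle\sigma,\mu\rangle|\le m^{1/4}\qquad\text{and}\qquad b\ge\mathbb Eb-m^{1/4}.$$

For all such patterns, (5) is $O(m^{-1/4})$ uniformly. Lemmas 1 and 3 now give the stated limit.

For the explicit constants, $(u-1)_+\le u^2/4$ implies $\psi(t)\le\sqrt3\,t^2/4$, so $\psi(\nu\sqrt{4-3\rho})\le\sqrt3\,\nu^2$. If $\nu\le\bar\rho/(4\sqrt\delta)$ and $\alpha=(\nu\bar\rho/6)^2$, the left side of (3) is therefore at most

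$$\Big(\tfrac13+\tfrac{\sqrt3}4\Big)\nu\bar\rho<0.77\,\nu\bar\rho<\sqrt{2/\pi}\;\nu\bar\rho .\qquad∎$$

## III. Limits of Error Correction

This section is not needed for Theorem 1. It shows that $\nu_0$ must depend on $\rho$, and that condition (3) has the correct dependence as $\rho\to1$.

**Theorem 2 (Failure for a Fixed Bouquet).** *Under (2) and Assumption 1, suppose that*

$$\sqrt\delta\;\psi(\nu\sqrt\rho)>\sqrt{2/\pi}\;\nu\bar\rho. \tag{9}$$

*Then, with probability tending to one, no signal $x_0$ is recovered. For any fixed $\delta,\nu>0$, condition (9) holds for all $\rho$ sufficiently close to $1$.*

*Proof:* It suffices to find $h$ with $F(h)<0$. Indeed, for small $t>0$ the vector $e_0-tAh$ keeps the signs $\sigma$ on $J$. Moving to $(x_0+th,\ e_0-tAh)$ then changes the objective by at most $tF(h)<0$.

Let $g=Z^*\sigma$, which has iid $\mathcal N(0,\nu^2k_2/m)$ entries, and put

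$$u=\theta g,\qquad s=\langle\mathbf 1,u\rangle,\qquad h=u-(s/n)\mathbf 1 .$$

Then $\langle\mathbf 1,h\rangle=0$, so $Ah=Zh$ and $\|h\|_2\le\|u\|_2$. Since $\langle g,u\rangle=\|u\|_1+\|u\|_2^2$ and $\|h\|_1\le\|u\|_1+|s|$,

$$F(h)\le-\|u\|_2^2+|s|\Big(1+\frac{|\langle g,\mathbf 1\rangle|}{n}\Big)+\|Z_{J^c,\bullet}h\|_1 .$$

Let $D$ be the left side of (9), and let $o_P(1)$ denote a quantity tending to zero in probability. We estimate the three terms in order.

- By (4), $\|u\|_2=(D+o_P(1))\sqrt m$.
- Both $s$ and $\langle g,\mathbf 1\rangle$ have mean zero and variance at most $\nu^2n$, so the second term is $m\cdot o_P(1)$.
- Given $(J,\sigma)$ and the rows in $J$, the vector $h$ is fixed, and $Z_{J^c,\bullet}h$ has iid $\mathcal N(0,\nu^2\|h\|_2^2/m)$ entries. By the law of large numbers, its $\ell^1$-norm is $\big(\sqrt{2/\pi}\,\nu\bar\rho+o_P(1)\big)\sqrt m\,\|h\|_2$.

Thus

$$F(h)/m\le-D\big(D-\sqrt{2/\pi}\,\nu\bar\rho\big)+o_P(1),$$

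which is negative with probability tending to one. Finally, as $\rho\to1$, the left side of (9) tends to $\sqrt\delta\,\psi(\nu)>0$ and the right side tends to zero. ∎

*a) The critical width:* The ratio $\psi(t)/t=\big(\mathbb E(|\xi|-1/t)_+^2\big)^{1/2}$ increases strictly from $0$ to $1$. So for fixed $\delta$ and $\rho$ near $1$, there are thresholds $\nu_-\le\nu_+$ such that (3) holds for some $\alpha>0$ exactly when $\nu<\nu_-$, and (9) holds exactly when $\nu>\nu_+$. They solve

$$\frac{\psi(\kappa\nu)}{\kappa\nu}=\sqrt{\frac2{\pi\delta}}\,\frac{\bar\rho}{\kappa},$$

with $\kappa=\sqrt{4-3\rho}$ and $\kappa=\sqrt\rho$ respectively. A change of variables gives

$$\frac{\psi(t)^2}{t^2}=\sqrt{2/\pi}\;t^3e^{-1/(2t^2)}\int_0^\infty v^2e^{-v-t^2v^2/2}\,\mathrm dv, \tag{10}$$

so $\log(\psi(t)/t)\sim-1/(4t^2)$ as $t\to0$. Both values of $\kappa$ tend to $1$ as $\rho\to1$, and therefore

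$$\nu_-\sim\nu_+\sim\frac1{2\sqrt{\log(1/\bar\rho)}} .$$

*b) Consistency with simulations:* Several experiments in [1] use $\delta=0.25$ and $\nu=0.05$. By (10), $\psi(0.1)<6\times10^{-14}$, so (3) holds for some $\alpha>0$ whenever $\bar\rho\ge10^{-12}$. The obstruction in Theorem 2 lies far outside the range of those experiments.

## IV. Discussions and Future Work

*a) One dictionary for all error fractions:* A choice of $\nu$ that serves every $\rho<1$ does exist if $\nu$ may shrink with $m$. Suppose that $\nu\to0$ and $k=o(\nu^2m)$, for example $\nu=1/\log m$ and $k=C_0m^{1-\eta_0}$. In Lemma 3 we then have $d/a=O(\nu)$ and $\sqrt k/a\to0$, so we may take $\gamma=1/2$. The bound (5) does not depend on $\nu$. The same proof therefore recovers all $k$-sparse signals with probability tending to one, for every fixed $\delta$ and $\rho<1$.

*b) Structured errors:* The randomness of $(J,\sigma)$ was used only to make the first term of (5) small. Theorem 1 thus holds for any deterministic sequence of patterns with $|J|/m\to\rho$ and

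$$\frac{1+|\langle\sigma,\mu\rangle|}{\|\mu_{J^c}\|_1}\to0 .$$

This includes contiguous occlusions, provided that enough of the mean image remains visible and the error signs are nearly balanced against it.

*c) The exact transition:* For fixed $\rho$, a gap remains between (3) and (9). The factor $4-3\rho=\rho+4\bar\rho$ in (3) reflects the cost of linearizing the clean rows, while the direction used in Theorem 2 is chosen without looking at those rows. We have not determined the exact boundary in $(\delta,\rho,\nu,\alpha)$.

## Appendix: An Exponential Failure Bound

Theorem 1, like Theorem 1 of [1], asserts only a limit. Its failure probability is in fact at most $e^{-cm}$ for large $m$, with $c>0$ independent of $m$. This refinement uses three standard inequalities, valid for $t>0$.

1. For independent uniform signs $\varepsilon_i$ and $\|w\|_2\le1$, we have $P[|\sum_i\varepsilon_iw_i|\ge t]\le2e^{-t^2/2}$ [16].
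2. If $S$ is the sum of $\ell$ numbers sampled without replacement from a list in $[0,M]$, then $P[S\le\mathbb ES-t]\le e^{-2t^2/(\ell M^2)}$ [16].
3. If $G$ is a standard Gaussian vector and $f$ is $L$-Lipschitz, then $P[f(G)\ge\mathbb Ef(G)+t]\le e^{-t^2/(2L^2)}$ [17, Theorem 5.6].

Recall that $\mathbb Eb$ is at least a constant times $\sqrt m$. By the first two inequalities, with $\ell M^2\le C_\mu^2$, we have $|\langle\sigma,\mu\rangle|\le\gamma\,\mathbb Eb/8$ and $b\ge\mathbb Eb/2$ outside an event of exponentially small probability. For such patterns, (8) gives $\mathbb E_AW\le\gamma/2$ once $m$ is large.

Write $Z=\nu m^{-1/2}G$. For $h\in B$, replacing $G$ by $G'$ changes $F(h)$ by at most

$$\nu m^{-1/2}\|(G-G')h\|_1\le\nu\|G-G'\|_F\|h\|_2\le(\nu/a)\|G-G'\|_F .$$

Hence $W$ is $(\nu/a)$-Lipschitz in $G$, and the third inequality gives $P_A[W\ge\gamma]\le\exp(-\gamma^2a^2/(8\nu^2))$. Since $a^2/\nu^2\sim(2/\pi)\bar\rho^2m$, the claim follows.
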